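\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}
\date{}

\begin{document}

\begin{center}
\textbf{\large The price of flexibility in adaptive clinical trials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{\small Abstract:} {\small Flexible tests keep their type I error probability when the design of a trial is changed in ways that were not planned. They have been criticized as inefficient, but it has not been known how much of the loss is unavoidable. We define the regret of a flexible test as its largest loss of power, over all $K$-stage sampling rules and all alternatives, relative to the most powerful test for that rule and that alternative. For a normal mean at level $\alpha=e^{-L}$, we show that the minimax regret has exact order $\min\{1,2^KL^{-2^{-K}}\}$ and that this order is attained by a test based on the ordinary $z$-statistic. Thus, for any fixed number of stages, a single test is valid under every design and is asymptotically uniformly most powerful under all of them at once, whereas the regret of the usual weighted tests tends to one. The generalized likelihood ratio test has the same optimality property in multiparameter exponential families, with finite-sample control of the type I error and, for convex null hypotheses, with arbitrary changes of treatment allocation. At a fixed level we find the exact price in sample size. If the sample size may grow by a factor $R$, a flexible test can match the power function of the fixed sample test with $1+(K-1)\tanh\{\log R/[4(K-1)]\}$ times as many observations, and no smaller factor suffices.}

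\section{INTRODUCTION}

The sample size of a clinical trial is chosen when little is known about the treatment effect, and investigators often wish to revise it after seeing interim data. Bauer and K\"ohne (1994), Proschan and Hunsberger (1995), Fisher (1998), Cui et al.\ (1999), Lehmacher and Wassmer (1999) and M\"uller and Sch\"afer (2001) developed tests that remain valid whatever rule is used for the revision, even if the rule was never written down. Such tests are called \emph{flexible}. Jennison and Turnbull (2003, 2006) and Tsiatis and Mehta (2003) showed that commonly proposed flexible designs are outperformed by preplanned group sequential tests, and Burman and Sonesson (2006) questioned their use of statistics that are not sufficient. Bartroff and Lai (2008a,b), building on Lorden (1983), sought to combine adaptation with efficiency. Their three-stage generalized likelihood ratio (GLR) tests attain Hoeffding's lower bound for the expected sample size as the error probabilities tend to zero. The thresholds of these tests, however, are calibrated to a particular sampling rule, and in the multiparameter case the calibration uses a normal approximation.

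This leaves open whether the inefficiency is a defect of particular flexible tests or a consequence of flexibility itself. Hirano and Porter (2023) and Adusumilli (2023) derived power envelopes for adaptive experiments whose design is known. Koning and van Meer (2025) showed that any one given test can be extended, without loss, to a test that is valid under optional stopping; see Brannath and Fischer (2026) for the connection between such tests and adaptive designs. Pollak (1978) found the cost of not knowing the alternative in fully sequential tests of power one, and Littell and Folks (1971) proved the Bahadur optimality of the product of $p$-values for nonrandom sample sizes. To our knowledge, no earlier result determines how close one flexible test can come to the power envelopes of all designs simultaneously.

Section~\ref{sec:regret} answers this question for a normal mean, with upper and lower bounds that agree up to an absolute constant for every number of stages. The loss vanishes as $\alpha\to0$ if the number of stages is bounded, and we locate to within one stage the point at which this ceases to be true. Section~\ref{sec:exact} gives an exact result for every $\alpha$ on the scale of sample size. Section~\ref{sec:multi} extends the upper bound to multiparameter exponential families and to several treatment arms. Existing tests are compared in Section~\ref{sec:comp}, and Section~\ref{sec:disc} discusses the scope of the results. Proofs are in the Appendix.

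\section{EFFICIENT TESTS FOR UNSPECIFIED DESIGNS}

Let $S(n)$ be the sum of the first $n$ observations from a $N(\theta,1)$ population, and consider $H_0:\theta\le0$. We treat $n$ as continuous, so that $S$ is Brownian motion with drift $\theta$. Fix $K\ge2$, a first-stage size $m>0$ and a maximum size $M=Rm$, where $1<R\le\infty$. A \emph{design} $D$ is a rule for choosing finite sample sizes
$$m=n_1\le n_2\le\cdots\le n_K=N\le M.$$
The size $n_{k+1}$ may be any measurable function of the record $(n_i,S(n_i))_{i\le k}$ and of external information. The latter is represented by a random variable that is independent of $S$ and whose distribution does not involve $\theta$. Groups may be empty, so early stopping is included. We put $n_0=0$.

A test is a function $\phi$ of the final record, with values in $[0,1]$, giving the probability of rejection. It is \emph{flexible} of level $\alpha$ if
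$$E_{\theta,D}\,\phi\le\alpha\quad\mbox{for all $\theta\le0$ and all designs $D$.}$$
Let $\beta^*(D,\theta)$ be the supremum of the power at $\theta$ over all tests that have level $\alpha$ under the single design $D$. These tests may be tailored to both $D$ and $\theta$. The \emph{regret} of $\phi$ and the minimax regret are
\begin{equation}\label{regret}
\Delta(\phi)=\sup_D\,\sup_{\theta>0}\{\beta^*(D,\theta)-E_{\theta,D}\,\phi\},\qquad
\Delta_K(\alpha)=\inf_{\phi\ \mathrm{flexible}}\Delta(\phi).
\end{equation}
This is Wald's criterion of stringency, with the design treated as a further unknown.

\subsection{A Test with Minimax Regret}\label{sec:regret}

Write
$$L=\log(1/\alpha),\qquad q=L^{-2^{-K}},\qquad \eps_K=2^Kq.$$
Let $Z=S(N)/\sqrt N$ be the ordinary $z$-statistic. For $j=0,1,\ldots$ put
$$\kappa_j=L+\log q+2\log(1+j)+C_0,\qquad \kappa_*=L+K\log L,$$
where $C_0$ is an absolute constant specified in Section~\ref{app:upper}. The proposed test rejects $H_0$ if
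\begin{equation}\label{test}
Z\ge\{2\min(\kappa_{j(N)},\kappa_*)\}^{1/2},\qquad j(N)=\lfloor\sqrt L\,\log(N/m)\rfloor.
\end{equation}
It depends on the data only through the sufficient statistic $(N,S(N))$, and it involves neither $M$ nor an alternative.

\begin{theorem}\label{thm:regret}
There are absolute constants $c,C>0$, and a number $\alpha_0>0$ depending only on $R$, such that for all $\alpha\le\alpha_0$ and all $K\ge2$,
\begin{equation}\label{main}
c\min(1,\eps_K)\le\Delta_K(\alpha)\le C\min(1,\eps_K).
\end{equation}
If $\eps_K\le1$, the test (\ref{test}) is flexible of level $\alpha$ and its regret is at most $C\eps_K$. If $\alpha\to0$ and $K$ varies so that $\eps_K\to\infty$, then $\Delta_K(\alpha)\to1$.
\end{theorem}

The minimax regret is therefore of order $L^{-1/4}$ for two stages and $L^{-1/8}$ for three. To see what happens when $K$ grows, let
$$K^*=\log_2(\log L/\log\log L).$$
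If $2^K=t\,2^{K^*}$, then $\eps_K=t(\log L)^{1-1/t}/\log\log L$, and $\eps_K$ increases with $K$. Hence, as $\alpha\to0$, the minimax regret tends to $0$ if $K\le K^*$, and it tends to $1$ if $K\ge K^*+\delta$ for some fixed $\delta>0$.

The reason is as follows. Validity under all designs raises the rejection threshold, on the log-likelihood scale, by an amount that is only logarithmic in $L$. Power is lost when the final log-likelihood ratio falls between the two thresholds. A fully sequential design can arrange this with high probability. A single stage, however, can reduce the distance to a target only to about its square root, so a few stages cannot. This square-root mechanism is familiar from the work of Bartroff (2007) on the expected sample size of multistage tests. Here we need it as a bound that holds for every design.

\subsection{The Exact Price at a Fixed Level}\label{sec:exact}

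Following Jennison and Turnbull (2006), a test can also be judged by the size of the fixed sample test that has the same power. Let $\Phi$ be the standard normal distribution function, let $\Phi(z_\alpha)=1-\alpha$, and define
\begin{equation}\label{price}
\Pi=\Pi_K(R)=1+(K-1)\tanh\frac{\log R}{4(K-1)},
\end{equation}
with $\Pi_K(\infty)=K$. Put
\begin{equation}\label{YV}
Y=\sum_{k=1}^K\frac{S(n_k)-S(n_{k-1})}{\sqrt{n_k}+\sqrt{n_{k-1}}},\qquad
V=\sum_{k=1}^K\frac{\sqrt{n_k}-\sqrt{n_{k-1}}}{\sqrt{n_k}+\sqrt{n_{k-1}}}.
\end{equation}
We shall see that $V\le\Pi$. Let $T=\{Y+(\Pi-V)^{1/2}\xi\}/\Pi^{1/2}$, where $\xi$ is an independent standard normal variable.

\begin{theorem}\label{thm:exact}
Let $0<\alpha<1$.

(a) Under every design and every $\theta$, $T-\theta(N/\Pi)^{1/2}$ is standard normal. Hence the test that rejects if $T\ge z_\alpha$ is flexible of level $\alpha$. Under each nonrandom design it has the power function of the fixed sample test with $N/\Pi$ observations.

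(b) For every flexible test of level $\alpha$ and every $\eta>1/\Pi$, there are a nonrandom design and a $\theta>0$ at which the test is less powerful than the fixed sample test with $\eta N$ observations.
\end{theorem}

If the last group is declared to be the last before it is observed, the unspent variance $\Pi-V$ can be assigned to it by increasing its weight. This removes the randomization and preserves the level and the guaranteed power. Maximin linear combinations of normal statistics go back to Gastwirth (1966). Part (b) shows that here no flexible test, linear or not, can improve on one. Some values of $\Pi$ are given in Table~\ref{tab}. With $m=40$, $M=120$ and $K=3$, as in the first simulation study of Bartroff and Lai (2008a), the price is 27\% of the sample size.

\begin{table}[h]
\caption{The price of flexibility $\Pi_K(R)$.}\label{tab}
\begin{center}
\begin{tabular}{lccccc}
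\hline
 & $R=2$ & $R=3$ & $R=5$ & $R=10$ & $R=\infty$\\
\hline
$K=2$ & 1.172 & 1.268 & 1.382 & 1.519 & 2\\
$K=3$ & 1.173 & 1.273 & 1.397 & 1.560 & 3\\
$K\to\infty$ & 1.173 & 1.275 & 1.402 & 1.576 & $\infty$\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Multiparameter Extension}\label{sec:multi}

Suppose there are $J$ arms. An observation from arm $j$ is a $d$-dimensional vector with density $\exp\{\theta^Tx-\psi_j(\theta)\}$ with respect to some measure, which may be concentrated on an affine subspace. The parameter ranges over a compact convex set $\Theta$ lying in the interior of each natural parameter space, and $\sum_j\psi_j''$ is positive definite on $\Theta$. The null hypothesis is a nonempty closed set $\Theta_0\subset\Theta$.

A design now chooses, at each stage and in the light of the earlier data, a nonnegative integer number of observations from each arm. The total is at most $M<\infty$. Flexibility and regret are defined as before, with the supremum in (\ref{regret}) taken over $\theta\in\Theta\setminus\Theta_0$. Let $\Lambda_k$ be the log-likelihood after stage $k$. The GLR test rejects $H_0$ if
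\begin{equation}\label{glr}
\max_\Theta\Lambda_K-\max_{\Theta_0}\Lambda_K\ \ge\ L+\tfrac d2\log M+C_\Theta .
\end{equation}

\begin{theorem}\label{thm:multi}
There is a constant $C_\Theta$, depending only on the model, such that (\ref{glr}) has level $\alpha$ under every design, whatever the number of stages. Suppose further that, for a constant $R$, either

(A) $J=1$ and $M\le RL$, or

(B) $\Theta_0$ is convex, and the designs considered take at least $M/R$ observations from each arm at the first stage.

\noindent Then for $L\ge2$ the regret of (\ref{glr}) over $K$-stage designs is at most
$$C\,L^{-2^{-K}}\log(ML),$$
where $C$ depends only on the model, $K$ and $R$.
\end{theorem}

Case (A) covers the hypotheses $u(\theta)\le u_0$ of Bartroff and Lai (2008a) for any continuous $u$, in the regime where $M$ is of order $L$. An observation may be a treatment--control pair. Case (B) allows response-adaptive allocation and the dropping of arms. It covers, for example, the hypothesis that no treatment is better than the control, with binomial outcomes, Poisson outcomes, or normal outcomes having a common unknown variance. The power of $L$ is the one that Theorem~\ref{thm:regret} shows to be optimal in the normal case.

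\section{COMPARISON WITH OTHER TESTS}\label{sec:comp}

\subsection{Combination Tests}

Return to the normal case and let $Z_k=\{S(n_k)-S(n_{k-1})\}/(n_k-n_{k-1})^{1/2}$. For an empty group, let $Z_k$ be an independent standard normal variable. The \emph{product test}, on which the procedure of Bauer and K\"ohne (1994) is based, rejects if $-2\sum_k\log\{1-\Phi(Z_k)\}$ exceeds the upper $\alpha$-quantile of $\chi^2_{2K}$. A \emph{weighted test} rejects if $\sum_kw_kZ_k\ge z_\alpha$, where $w_k\ge0$ is determined before group $k$ is observed, $w_1$ is a constant, and $\sum_kw_k^2=1$. This is the form of the statistics of Fisher (1998), Cui et al.\ (1999) and Lehmacher and Wassmer (1999), and of the statistic $T$.

\begin{corollary}\label{cor}
(a) The product test is flexible, and so is the test that rejects if $Z$ exceeds the square root of the upper $\alpha$-quantile of $\chi^2_K$. For small $\alpha$ both have regret at most $CKq\log L$, with $C$ absolute.

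(b) For each fixed $R>1$, the regret of weighted tests tends to $1$ as $\alpha\to0$, uniformly in the choice of weights.
\end{corollary}

So failure of sufficiency does not by itself cause a loss in the limit, since the product test is not based on the sufficient statistic. There is no conflict between (b) and Theorem~\ref{thm:exact}. The bound in Theorem~\ref{thm:exact}(b) comes from alternatives near $0$, where every test has power close to $\alpha$. Such alternatives contribute almost nothing to the regret.

\subsection{Preplanned Designs}

Take any level-$\alpha$ procedure with at most $K$ stages, such as an optimal adaptive test of Jennison and Turnbull (2006) or the three-stage test of Bartroff and Lai (2008a). Keep its sampling rule and replace its final decision by (\ref{test}). The distribution of the sample size is unchanged at every $\theta$. By Theorem~\ref{thm:regret}, for fixed $K$ and small $\alpha$, the power falls by at most $C\eps_K$ at every $\theta>0$. The new procedure remains valid if the sampling rule is abandoned for any other $K$-stage rule, including one that raises the maximum sample size. Its power is then within $C\eps_K$ of the best that could have been obtained by planning for the new rule from the start.

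\section{DISCUSSION}\label{sec:disc}

As $\alpha\to0$ with a bounded number of stages, flexibility, sufficiency and efficiency are compatible, and likelihood ratio statistics achieve all three. At a fixed level flexibility has a positive price, and Theorem~\ref{thm:exact} identifies the part of the loss that no better choice of test can remove when the whole power function is to be protected.

The convergence in Theorems~\ref{thm:regret} and \ref{thm:multi} is slow, and the lower bound shows that in the normal case this is inherent in the problem. We have not optimized the constants, so the thresholds (\ref{test}) and (\ref{glr}) are not numerical recommendations for $\alpha=.025$. At such levels Theorem~\ref{thm:exact} is the quantitative statement. The regret is an absolute difference in power and does not control ratios of very small type II error probabilities. Finally, Theorem~\ref{thm:multi} assumes a compact parameter set, and its regret bound does not cover changes of allocation for nonconvex null hypotheses.

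\appendix
\section{APPENDIX: PROOFS}

In Sections~\ref{app:conc}--\ref{app:lower} and \ref{app:cor}, $c$ and $C$ denote absolute positive constants that may change from line to line, and $L$ is sufficiently large. Throughout, $\xi$ is standard normal, and the design is omitted from the notation when it is clear.

\subsection{The Log-Likelihood Ratio under an Arbitrary Design}\label{app:conc}

For $\theta>0$ put
$$\ell_\theta(n)=\theta S(n)-\theta^2n/2,\qquad \ell=\ell_\theta(N),\qquad \mu=\theta\sqrt m,\qquad \gamma=2^{1-K}.$$
Under any design, $e^\ell$ is the likelihood ratio of $\pr_\theta$ to $\pr_0$. Hence, for every test $\phi$, event $F$ and number $y$,
\begin{equation}\label{com}
E_\theta(\phi;F)\le\pr_\theta(F,\ \ell>y)+e^yE_0(\phi;F).
\end{equation}
Taking $y=L+\log q$, we see that if a test rejects whenever $\ell\ge y_1$, then its loss of power at $(D,\theta)$ is at most
\begin{equation}\label{loss}
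q+\pr_\theta(L+\log q\le\ell\le y_1).
\end{equation}
On $\{S(N)>0\}$ the likelihood ratio of any negative parameter to $0$ is at most $1$. So for a test that rejects only on this event, it suffices to check the level at $0$. Under $\pr_\theta$, given the past, a group of size $v/\theta^2$ adds $v/2+\sqrt v\,\xi$ to $\ell_\theta$.

\begin{lemma}\label{lem}
For every design, every $\theta>0$ and every $y\ge1$,
$$\pr_\theta(|\ell-y|\le\tfrac12)\le C\,y^{-2^{-K}}\big(1+|\mu-\sqrt{2y}|\big)^{-\gamma}.$$
\end{lemma}

\begin{proof}
Let $a$ be real, $\sigma\ge0$ and $s=|a|+\sigma>0$. Then
\begin{equation}\label{small}
\pr(|a+\sigma\xi|\le t)\le4t/s\qquad(t>0).
\end{equation}
To verify this we may assume $t<s/4$ and $\sigma>0$. If $\sigma\ge|a|$, the density of $a+\sigma\xi$ is at most $1/s$. If $\sigma<|a|$, then $t<|a|/2$, and on $[-t,t]$ the density is at most $\sigma^{-1}\Phi'(|a|/2\sigma)\le1/(2|a|)\le1/s$. This proves (\ref{small}). Integrating it gives $E|a+\sigma\xi|^{-1/2}\le4s^{-1/2}$, so by Jensen's inequality
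\begin{equation}\label{neg}
E|a+\sigma\xi|^{-p}\le(16/s)^p\qquad(0<p\le\tfrac12).
\end{equation}

Write $\langle x\rangle=\max(1,|x|)$ and $x'=x+v/2+\sqrt v\,\xi$. If $|x|\ge1$, then $|x+v/2|+\sqrt v\ge|x|^{1/2}/2$ for all $v\ge0$, as is seen by considering $v\ge|x|$ and $v<|x|$. Therefore, for all $x$ and all $v\ge0$,
$$\pr(|x'|\le\tfrac12)\le4\langle x\rangle^{-1/2},\qquad E\langle x'\rangle^{-p}\le32^p\langle x\rangle^{-p/2}.$$
Apply the first inequality to stage $K$. Apply the second to stages $K-1,\ldots,2$, with $p=\frac12,\frac14,\ldots$ in turn. These values of $p$ sum to less than $1$, so
$$\pr_\theta(|\ell-y|\le\tfrac12)\le128\,E_\theta\langle\ell_\theta(m)-y\rangle^{-\gamma}.$$
Now use (\ref{neg}) with $a=\mu^2/2-y$ and $\sigma=\mu$. With $\rho=\sqrt{2y}$ we have
$$s=|\mu-\rho|(\mu+\rho)/2+\mu\ge\rho(1+|\mu-\rho|)/8,$$
as is seen by considering $\mu\ge\rho/2$ and $\mu<\rho/2$. Since $\rho^{-\gamma}\le y^{-2^{-K}}$, the lemma follows.
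\end{proof}

We use two consequences. First, $\pr_0(\ell\ge y)=E_\theta(e^{-\ell};\ell\ge y)$. Summing over unit intervals gives an absolute constant $C_1\ge1$ such that, for every design and every $\theta>0$,
\begin{equation}\label{tail}
\pr_0(\ell\ge y)\le C_1qe^{-y}\qquad(y\ge L/2).
\end{equation}
Second, let $u=|\mu-\sqrt{2L}|$. If $|y-L|\le\sqrt L$, then $|\sqrt{2y}-\sqrt{2L}|\le1$. So for any interval $I\subset[L-\sqrt L,L+\sqrt L]$ of length $|I|\ge1$,
\begin{equation}\label{window}
\pr_\theta(\ell\in I)\le C|I|\,q\,(1+u)^{-\gamma}.
\end{equation}

\subsection{The Upper Bound in Theorem~\ref{thm:regret}}\label{app:upper}

The regret is at most $1$, so assume $\eps_K\le1$. Put $x=2^{-K}\log L$, so that $q=e^{-x}$ and $x\ge K\log2>1$. Then $2^K\le\log L$, and
\begin{equation}\label{Kq}
Kq\log L=2^KKxe^{-x}\le C2^Kx^2e^{-x}\le C2^K.
\end{equation}
Take $C_0=2+\log(4C_1)$.

\medskip\noindent\emph{Level.} Under $\pr_0$ and any design, the $Z_k$ are independent standard normal variables. By the Schwarz inequality, $Z^2\le\sum_kZ_k^2$. Markov's inequality applied to $\exp\{(1-1/L)\chi^2_n/2\}$ gives
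\begin{equation}\label{chi}
\pr(\chi_n^2\ge2\kappa)\le L^{n/2}e^{2-\kappa}\qquad(\kappa\le2L).
\end{equation}
Hence $\pr_0(Z\ge\sqrt{2\kappa_*})\le e^2L^{-K/2}\alpha\le\alpha/2$.

Next consider $j$ with $\kappa_j\le\kappa_*$, so that $L/2+2\le\kappa_j\le2L$. Put $N_j=me^{j/\sqrt L}$ and $\theta_j=(2\kappa_j/N_j)^{1/2}$. If $j(N)=j$, then $r=(N/N_j)^{1/2}$ satisfies $0\le r-1\le L^{-1/2}$. If in addition $Z\ge\sqrt{2\kappa_j}$, then
$$\ell_{\theta_j}(N)\ge\kappa_j(2r-r^2)=\kappa_j\{1-(r-1)^2\}\ge\kappa_j-2.$$
By (\ref{tail}), the null probabilities of these events sum to at most
$$\sum_jC_1qe^{2-\kappa_j}=\frac\alpha4\sum_j(1+j)^{-2}\le\frac\alpha2.$$
Thus (\ref{test}) is flexible of level $\alpha$.

\medskip\noindent\emph{Power.} Fix $D$ and $\theta>0$. If $\ell\ge y>0$ and $t$ is defined by $e^t=\theta\sqrt N/\sqrt{2y}$, then $Z\ge\sqrt{2y}\cosh t$. In particular,
\begin{equation}\label{cosh}
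Z>0\quad\mbox{and}\quad Z^2/2\ge y+yt^2.
\end{equation}

Suppose first that $u>\sqrt{L/2}$. By (\ref{cosh}) the test rejects whenever $\ell\ge\kappa_*$. By (\ref{loss}), (\ref{window}) and (\ref{Kq}), its loss of power is at most $q+CKq^2\log L\le C\eps_K$.

Now suppose that $u\le\sqrt{L/2}$, so that $\mu\ge\sqrt{L/2}$. Take
$$y=L+\log q+2\log(1+u)+C_0+5,$$
which lies within $\sqrt L$ of $L$. We have $\log(N/m)=2t+2\log(\sqrt{2y}/\mu)$ and $\log(\sqrt{2y}/\mu)\le(1+u)/\mu$. Therefore
$$1+j(N)\le1+2\sqrt L|t|+3(1+u)\le4(1+u)(1+\sqrt L|t|).$$
Also $2\log(1+\sqrt L|t|)\le2\sqrt L|t|\le2+yt^2$. It follows that $\kappa_{j(N)}\le y+yt^2$, and by (\ref{cosh}) the test rejects whenever $\ell\ge y$. By (\ref{loss}) and (\ref{window}), its loss of power is at most
$$q+Cq\{1+\log(1+u)\}(1+u)^{-\gamma}\le Cq/\gamma\le C\eps_K.$$
This proves the upper bound. \qed

\subsection{The Lower Bound in Theorem~\ref{thm:regret}}\label{app:lower}

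Adding empty groups shows that $\Delta_K(\alpha)$ is nondecreasing in $K$. For $K=\lfloor\log_2\log L\rfloor$ we have $\eps_K\ge(\log L)/(2e^2)$, which tends to infinity. It is therefore enough to treat $2^K\le\log L$.

Put $y=L+\log(C_1q)$ and $\rho=\sqrt{2y}$. By (\ref{tail}), the test that rejects if $\ell\ge y$ has level $\alpha$, so
\begin{equation}\label{env}
\beta^*(D,\theta)\ge\pr_{\theta,D}(\ell\ge y)\quad\mbox{for all $D$ and all $\theta>0$.}
\end{equation}
Fix $a\ge2$ and an integer $\nu_0\ge e^4$, and let
$$\nu=\nu_0\lceil\exp(2^K/8)\rceil\le2\nu_0L^{1/8},\qquad w=\tfrac14\log\nu\ge\max(1,2^K/32).$$
For $i=1,\ldots,\nu$ put
$$\mu_i=\rho-2ai,\qquad\theta_i=\mu_i/\sqrt m,\qquad F_i=\{|Z_1-\mu_i|<a\}.$$
For large $L$ we have $\mu_i\ge\rho/2$. The events $F_i$ are disjoint, and $\pr_{\theta_i}(F_i)\ge1-a^{-2}$.

\medskip\noindent\emph{The designs.} We construct a design $D_i$ that steers $\ell_{\theta_i}$ into $[y,y+w]$. Off $F_i$ it stops after the first stage. Write $x_k=y-\ell_{\theta_i}(n_k)$. Since $x_1=ai(\rho+\mu_i)-\mu_i(Z_1-\mu_i)$, we have $0<x_1\le3a\nu\rho$ on $F_i$.

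At stage $k=2,\ldots,K-1$, let $a_k=a(K-k+1)$. If $x_{k-1}\le a_k^2$, take no observations. Otherwise take a group of size $v/\theta_i^2$ with $v=2(x_{k-1}-a_k\sqrt{x_{k-1}})$, so that $x_k=a_k\sqrt{x_{k-1}}-\sqrt v\,\xi$. In both cases, by Chebyshev's inequality,
\begin{equation}\label{step}
0\le x_k\le2a_k\sqrt{x_{k-1}}
\end{equation}
holds with conditional probability at least $1-2a_k^{-2}$ under $\theta_i$. If (\ref{step}) fails, stop. The total probability of failure is at most $2a^{-2}$. If there is no failure, then
$$x_{K-1}\le x_1^{2\gamma}\prod_{r=2}^{K-1}(2ar)^{2^{2-r}}\le B,\qquad B=Ca^3\nu_0q^{-2}.$$
Here we used that the product is at most $Ca^2$, that $\nu^{2\gamma}\le C\nu_0$, and that $\rho^{2\gamma}\le Cq^{-2}$.

At stage $K$ take $v=2x_{K-1}+w$, so that $\ell-y=w/2+\sqrt v\,\xi$. It follows that
\begin{equation}\label{hit}
p_i:=\pr_{\theta_i,D_i}(F_i,\ y\le\ell\le y+w)\ge\Big(1-\frac3{a^2}\Big)\pr\Big(|\xi|\le\frac{w}{2\sqrt{2B+w}}\Big).
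\end{equation}
As long as sampling continues, $x_k\le\max(x_1,4a^2K^2)=O(L^{5/8})$. The values of $v$ therefore sum to $o(L)$, whereas $\theta_i^2m\ge L/4$. Hence $N\le Rm$ for large $L$, and $D_i$ is a permissible design.

\medskip\noindent\emph{The loss.} Let $\phi$ be flexible of level $\alpha$. Consider the design that follows $D_i$ on $F_i$ for each $i$, and otherwise stops after the first stage. Validity under this design gives $\sum_iE_{0,D_i}(\phi;F_i)\le\alpha$. Choose $i$ with $E_{0,D_i}(\phi;F_i)\le\alpha/\nu$, and work under $D_i$ and $\theta_i$. By (\ref{com}),
$$E_{\theta_i}(\phi;F_i)\le\pr_{\theta_i}(F_i,\ \ell>y+w)+C_1q\nu^{-3/4}.$$
On the complement $F_i^c$ we have $\ell=\ell_{\theta_i}(m)$, and the density of $\ell_{\theta_i}(m)$ is at most $CL^{-1/2}$. So (\ref{com}), with $y-\log L$ in place of $y$, gives
$$E_{\theta_i}(\phi;F_i^c)\le\pr_{\theta_i}(F_i^c,\ \ell\ge y)+CL^{-1/2}\log L.$$
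Subtracting these two bounds from (\ref{env}) yields
\begin{equation}\label{lower}
\Delta(\phi)\ge p_i-C_1q\nu^{-3/4}-CL^{-1/2}\log L.
\end{equation}

Take $a=2$. By (\ref{hit}), $p_i\ge c\nu_0^{-1/2}\min(1,wq)\ge c\nu_0^{-1/2}q$. If $\nu_0$ is a large enough absolute constant, the second term in (\ref{lower}) is at most $p_i/2$. The third term is $o(q)$, because $q\ge L^{-1/4}$. Since $wq\ge\eps_K/32$, the lower bound in (\ref{main}) follows.

Finally, suppose $\eps_K\to\infty$. Then $\nu$, $w$ and $w/\sqrt B$ all tend to infinity for fixed $a$. By (\ref{hit}) and (\ref{lower}), $\liminf\Delta_K(\alpha)\ge1-3a^{-2}$, and $a$ is arbitrary. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}

(a) By concavity of $\tanh$ on $[0,\infty)$,
$$V=1+\sum_{k=2}^K\tanh\{\tfrac14\log(n_k/n_{k-1})\}\le\Pi.$$
Given the past, the $k$th term of $Y$ is normal. Its mean is $\theta(\sqrt{n_k}-\sqrt{n_{k-1}})$, and its variance is the $k$th term of $V$. The means sum to $\theta\sqrt N$. Successive conditioning gives
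$$E_\theta\exp\{\mathrm{i}s(Y-\theta\sqrt N)+s^2V/2\}=1$$
for real $s$. Hence $Y-\theta\sqrt N+(\Pi-V)^{1/2}\xi$ has characteristic function $e^{-s^2\Pi/2}$, which proves (a).

(b) We may assume $R<\infty$, since $\Pi_K(R)\to K$ as $R\to\infty$. Put $t_0=0$ and $t_k=mR^{(k-1)/(K-1)}$ for $1\le k\le K$. Let $\mathcal F_k$ be generated by $S(t_1),\ldots,S(t_k)$. Let $\phi_k$ be the value of the given test when the trial uses the sizes $t_1,\ldots,t_k$ and then stops. Every stopping index $\tau$ defines a design, so $E_0\phi_\tau\le\alpha$. Define
$$B_K=\phi_K,\qquad B_k=\max\{\phi_k,E_0(B_{k+1}|\mathcal F_k)\}.$$
By backward induction, $E_0B_1=\max_\tau E_0\phi_\tau\le\alpha$. Now put $A_1=B_1$ and
$$1-A_{k+1}=(1-A_k)\,\frac{1-B_{k+1}}{E_0(1-B_{k+1}|\mathcal F_k)},$$
with $A_{k+1}=1$ if the denominator vanishes. Inductively, $1-A_k\le1-B_k\le E_0(1-B_{k+1}|\mathcal F_k)$. Thus $A_k$ is a $\pr_0$-martingale with $\phi_k\le A_k\le1$ and $E_0A_K\le\alpha$. This is the conditional error representation of a flexible test; compare M\"uller and Sch\"afer (2001) and Koning and van Meer (2025).

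Suppose that for every $k$ and every $\theta>0$ the test is at least as powerful as the fixed sample test with $\eta t_k$ observations. Then
$$E_0\big[A_K\exp\{\theta S(t_k)-\theta^2t_k/2\}\big]=E_\theta A_k\ge\Phi(\theta\sqrt{\eta t_k}-z_\alpha).$$
Letting $\theta\downarrow0$ shows that $E_0A_K=\alpha$. Comparing derivatives at $0$ then gives
$$E_0\{A_KS(t_k)\}\ge\sqrt{\eta t_k}\,\Phi'(z_\alpha).$$
Put $c_k=1/(\sqrt{t_k}+\sqrt{t_{k-1}})$ and $c_{K+1}=0$. For the design $n_k=t_k$, the statistic $Y$ in (\ref{YV}) equals $\sum_k(c_k-c_{k+1})S(t_k)$, and all its coefficients are positive. Moreover $\sum_k(c_k-c_{k+1})\sqrt{t_k}=V=\Pi$. Therefore
$$E_0(A_KY)\ge\sqrt\eta\,\Pi\,\Phi'(z_\alpha).$$
On the other hand, $Y$ is $N(0,\Pi)$ under $\pr_0$, while $0\le A_K\le1$ and $E_0A_K=\alpha$. The Neyman--Pearson lemma gives
$$E_0(A_KY)\le E_0(Y;\,Y\ge z_\alpha\sqrt\Pi)=\sqrt\Pi\,\Phi'(z_\alpha).$$
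Hence $\eta\le1/\Pi$. \qed

\subsection{Proof of Theorem~\ref{thm:multi}}

Constants now depend on the model and, after Step 1, also on $K$ and $R$. We use the Berry--Esseen theorem and its version for convex sets (Bentkus, 2003). The latter states that, for a sum of $b$ independent copies of a centered vector $X\in\mathbb R^d$ with nonsingular covariance $\Sigma$, the probability of any convex set differs from its normal approximation by at most $C_d\,b^{-1/2}E|\Sigma^{-1/2}X|^3$.

\medskip\noindent\emph{Step 1: the level.} Cover $\Theta$ by at most $CM^{d/2}$ cubes of side $hM^{-1/2}$. Here $h$ is a constant so small that all the cubes lie in a fixed compact subset of the interior of each natural parameter space. On that set the Hessian of $\Lambda_K$ has norm at most $CM$. Every point of a cube is a convex combination of its vertices. By Taylor's formula, $\max_\Theta\Lambda_K\le\max_v\Lambda_K(v)+C$, where $v$ ranges over the vertices.

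For $\lambda\in\Theta_0$ and any design, $E_\lambda\exp\{\Lambda_K(v)-\Lambda_K(\lambda)\}=1$. By Markov's inequality, the probability of (\ref{glr}) under $\lambda$ is at most
$$CM^{d/2}\exp(-L-\tfrac d2\log M-C_\Theta).$$
This is at most $\alpha$ if $C_\Theta$ is large.

\medskip\noindent\emph{Step 2: the power envelope.} Fix a design and $\theta\in\Theta\setminus\Theta_0$. Put
$$g_k=\Lambda_k(\theta)-\max_{\Theta_0}\Lambda_k,\qquad g_0=0.$$
The left side of (\ref{glr}) is at least $g_K$. Choose a $(ML)^{-1}$-net of $\Theta_0$, contained in $\Theta_0$, with at most $C(ML)^d$ points. Since $E_\theta\max_\Theta|\nabla\Lambda_K|\le CM$, there is an event of probability at least $1-C/L$ on which the maximum of $\Lambda_K$ over the net is within $1$ of its maximum over $\Theta_0$. On this event, $g_K<y$ implies that $\Lambda_K(\theta)-\Lambda_K(\lambda)\le y+1$ for some net point $\lambda$. So every test $\phi$ of level $\alpha$ under the design satisfies
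$$E_\theta\phi\le\pr_\theta(g_K\ge y)+C/L+C(ML)^de^{y+1}\alpha.$$
Take $y=L-(d+1)\log(ML)$. The loss of power of (\ref{glr}) is then at most
\begin{equation}\label{reduce}
\pr_\theta(|g_K-L|\le w)+C/L,\qquad w=C'\log(ML),
\end{equation}
for any sufficiently large constant $C'$. We may assume $1\le w\le L/2$, since for larger $w$ the theorem is trivial.

In case (A), suppose that $|\theta-\lambda|\le\delta$ for some $\lambda\in\Theta_0$. Then $g_K\le\Lambda_K(\theta)-\Lambda_K(\lambda)$. The right side is the sum of a term bounded by $CM\delta^2$ and a martingale with variance at most $CM\delta^2$. Since $M\le RL$, a sufficiently small constant $\delta$ gives $\pr_\theta(g_K\ge L/2)\le C/L$. In case (A) we may therefore assume that $\theta$ is at distance at least $\delta$ from $\Theta_0$.

\medskip\noindent\emph{Step 3: one stage.} Condition on the information $\mathcal F_k$ available after stage $k$, which determines the next group sizes $b_1,\ldots,b_J$. Put $x=g_k-L$. We claim that if $|x|\ge1$, then
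\begin{equation}\label{one}
\pr_\theta(|g_{k+1}-L|\le t\mid\mathcal F_k)\le Ct|x|^{-1/2}+C/L\qquad(t\ge w).
\end{equation}
We may assume that $t\le|x|^{1/2}/4$, and hence that $t\le|x|/4$. Let $I_j(\theta,\lambda)$ be the Kullback--Leibler information for arm $j$, and let $U$ be the sum of the new observations, centered at their means under $\theta$. Put
$$F(\lambda)=\Lambda_k(\theta)-\Lambda_k(\lambda),\qquad Q(\lambda)=\sum_jb_jI_j(\theta,\lambda).$$
Then $g_k=\min_{\Theta_0}F$ and $g_{k+1}=\Gamma(U)$, where
$$\Gamma(u)=\min_{\lambda\in\Theta_0}\{F(\lambda)+Q(\lambda)+(\theta-\lambda)^Tu\}.$$

\emph{Case (A).} Write $b=b_1$. We have $|g_{k+1}-g_k|\le Cb+C|U|$. If $b\le c|x|$ for a small constant $c$, the event in (\ref{one}) requires $|U|\ge|x|/C$. By Chebyshev's inequality its probability is at most $C/|x|$.

Suppose that $b>c|x|$. Since $\Gamma$ is concave, the event is the difference of the nested convex sets $G_1=\{\Gamma\ge L-t\}$ and $G_2=\{\Gamma>L+t\}$. We may thus replace $U$ by a normal vector with the same covariance, at a cost of $Cb^{-1/2}$. Let $u\in G_1\setminus G_2$, and let $\lambda$ attain the minimum in $\Gamma(u)$. Some coordinate of $\theta-\lambda$ has absolute value at least $\delta/\sqrt d$. Hence a translation of $u$ by $3t\sqrt d/\delta$ in one of the $2d$ coordinate directions leaves $G_1$. For each direction, the points of the convex set $G_1$ with this property meet every line in that direction in an interval of length at most $3t\sqrt d/\delta$. Their normal probability is at most $Ctb^{-1/2}$, which proves (\ref{one}).

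\emph{Case (B).} Write $|z|_j^2=z^T\psi_j''(\theta)z$. The null space of $\psi_j''$ does not depend on the parameter, so by compactness the matrices $\psi_j''(\lambda)$, $\lambda\in\Theta$, are comparable. It follows that $I_j(\theta,\lambda)$ lies between two constant multiples of $|\theta-\lambda|_j^2$, and that $|\psi_j'(\lambda)-\psi_j'(\theta)|^2\le CI_j(\theta,\lambda)$. By the Schwarz inequality,
\begin{equation}\label{gradQ}
|\nabla Q|^2\le CMQ\quad\mbox{on }\Theta.
\end{equation}
By the assumption on the first stage, the Hessian of $F+Q$ is at least $cM$ times the identity on $\Theta$. The same holds for $F$ if $k\ge1$. Let $\bar\lambda$ minimize $F+Q$ over $\Theta_0$, and let $\bar g$ be the minimum. The variable $W=(\theta-\bar\lambda)^TU$ has variance $\sigma^2=\sum_jb_j|\theta-\bar\lambda|_j^2\ge cQ(\bar\lambda)$.

We first show that
\begin{equation}\label{drift}
0\le\bar g-g_k\le C\sigma^2.
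\end{equation}
The lower bound holds because $Q\ge0$. For $k=0$ the upper bound holds because $F=0$. For $k\ge1$, let $\lambda_k$ minimize $F$ over $\Theta_0$ and put $z=\lambda_k-\bar\lambda$. Since $\Theta_0$ is convex, $\nabla F(\lambda_k)^Tz\le0$ and $\{\nabla F(\bar\lambda)+\nabla Q(\bar\lambda)\}^Tz\ge0$. Therefore
$$cM|z|^2\le\{\nabla F(\lambda_k)-\nabla F(\bar\lambda)\}^Tz\le-\nabla F(\bar\lambda)^Tz\le\nabla Q(\bar\lambda)^Tz.$$
By this, the convexity of $F$ and (\ref{gradQ}),
$$F(\bar\lambda)-F(\lambda_k)\le-\nabla F(\bar\lambda)^Tz\le|\nabla Q(\bar\lambda)|^2/(cM)\le CQ(\bar\lambda).$$
Adding $Q(\bar\lambda)$ gives (\ref{drift}).

Next, $(F+Q)(\lambda)\ge\bar g+cM|\lambda-\bar\lambda|^2$ on the bounded set $\Theta_0$. Hence
$$0\le\bar g+W-g_{k+1}\le C\min(|U|^2/M,\,|U|).$$
The observations have uniformly bounded exponential moments, so Bernstein's inequality gives $\pr(|U|\ge s)\le C\exp\{-c\min(s^2/M,s)\}$. If $C'$ is large enough, it follows that $|g_{k+1}-\bar g-W|\le w$ with probability at least $1-C/L$. It remains to bound the probability that
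$$|x+(\bar g-g_k)+W|\le2t.$$
If $\sigma^2\le c|x|$ for a small constant $c$, then by (\ref{drift}) this requires $|W|\ge|x|/4$, which has probability at most $C/|x|$. Otherwise, note that the third absolute moments of the summands of $W$ add up to at most $C\sum_jb_j|\theta-\bar\lambda|_j^3\le C\sigma^2$. The Berry--Esseen theorem bounds the probability by $Ct/\sigma\le Ct|x|^{-1/2}$. This proves (\ref{one}).

\medskip\noindent\emph{Step 4: iteration.} Let $f_r(x)=\min(1,w|x|^{-2^{-r}})$. We show that for $r=1,\ldots,K$,
\begin{equation}\label{iter}
\pr_\theta(|g_K-L|\le w\mid\mathcal F_{K-r})\le C\{f_r(g_{K-r}-L)+w/L\}.
\end{equation}
For $r=1$ this is (\ref{one}) with $t=w$. For the inductive step put $p=2^{-r}$, $k=K-r-1$, $x=g_k-L$ and $X=g_{k+1}-L$. If $|x|<1$, then $f_{r+1}(x)=1$ and there is nothing to prove. Otherwise, conditionally on $\mathcal F_k$, (\ref{one}) gives
\begin{align*}
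Ef_r(X)&\le\pr(|X|\le w)+w\int_w^\infty p\,t^{-p-1}\,\pr(|X|\le t)\,dt\\
&\le Cw|x|^{-1/2}+Cw\int_0^\infty p\,t^{-p-1}\min(1,t|x|^{-1/2})\,dt+Cw/L\\
&\le Cw|x|^{-p/2}+Cw/L.
\end{align*}
Since also $Ef_r(X)\le1$, this proves (\ref{iter}) for $r+1$. Taking $r=K$ and $g_0=0$, we find that (\ref{reduce}) is at most $CwL^{-2^{-K}}$. \qed

\subsection{Proof of Corollary~\ref{cor}}\label{app:cor}

(a) Under $\theta\le0$ and any design, $Z_k\le\xi_k$ for independent standard normal variables $\xi_1,\ldots,\xi_K$. Also $(Z^+)^2\le\sum_k(Z_k^+)^2$. So both tests are flexible.

The regret bound is trivial unless $2K\log L\le L$. In that case (\ref{chi}) shows that both quantiles are at most $2y_1$, where $y_1=L+2K\log L$. Since $-2\log\{1-\Phi(x)\}\ge(x^+)^2$, (\ref{cosh}) shows that both tests reject whenever $\ell>y_1$. The bound now follows from (\ref{loss}) and Lemma~\ref{lem}.

(b) We may assume $R<\infty$. Under a nonrandom design, $\sum_kw_kZ_k$ is the sum of a standard normal variable and the term $\theta\sum_kw_k(n_k-n_{k-1})^{1/2}$. By the Schwarz inequality, this term is at most
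$$\theta\big[w_1\sqrt m+\{(1-w_1^2)(N-m)\}^{1/2}\big].$$
Write $w_1=\cos a$ and $R^{-1/2}=\cos b$, with $a,b\in[0,\pi/2]$. The bound equals $\theta\sqrt N\cos a$ for $N=m$, and $\theta\sqrt N\cos(a-b)$ for $N=M$. For one of these choices it is at most $h\theta\sqrt N$, where $h=\cos(b/2)<1$. Take that $N$, and let $\theta\sqrt N=2z_\alpha/(1+h)$. As $\alpha\to0$, the power $\Phi(\theta\sqrt N-z_\alpha)$ of the fixed sample test tends to $1$. The power of the weighted test is at most $\Phi(h\theta\sqrt N-z_\alpha)$, which tends to $0$. \qed

\begin{thebibliography}{99}

\bibitem{Adu} Adusumilli, K. (2023). Optimal Tests Following Sequential Experiments. arXiv:2305.00403.

\bibitem{Bar} Bartroff, J. (2007). Asymptotically Optimal Multistage Tests of Simple Hypotheses. \emph{The Annals of Statistics} 35: 2075--2105.

\bibitem{BLa} Bartroff, J. and Lai, T.~L. (2008a). Efficient Adaptive Designs with Mid-Course Sample Size Adjustment in Clinical Trials. \emph{Statistics in Medicine} 27: 1593--1611.

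\bibitem{BLb} Bartroff, J. and Lai, T.~L. (2008b). Generalized Likelihood Ratio Statistics and Uncertainty Adjustments in Efficient Adaptive Design of Clinical Trials. \emph{Sequential Analysis} 27: 254--276.

\bibitem{BK} Bauer, P. and K\"ohne, K. (1994). Evaluation of Experiments with Adaptive Interim Analyses. \emph{Biometrics} 50: 1029--1041.

\bibitem{Ben} Bentkus, V. (2003). On the Dependence of the Berry--Esseen Bound on Dimension. \emph{Journal of Statistical Planning and Inference} 113: 385--402.

\bibitem{BF} Brannath, W. and Fischer, L. (2026). Anytime-Valid Testing with E-Values and Confirmatory Adaptive Designs. arXiv:2606.00878.

\bibitem{BS} Burman, C.~F. and Sonesson, C. (2006). Are Flexible Designs Sound? (With Discussion). \emph{Biometrics} 62: 664--683.

\bibitem{CHW} Cui, L., Hung, H.~M.~J., and Wang, S.~J. (1999). Modification of Sample Size in Group Sequential Clinical Trials. \emph{Biometrics} 55: 853--857.

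\bibitem{Fis} Fisher, L. (1998). Self-Designing Clinical Trials. \emph{Statistics in Medicine} 17: 1551--1562.

\bibitem{Gas} Gastwirth, J.~L. (1966). On Robust Procedures. \emph{Journal of the American Statistical Association} 61: 929--948.

\bibitem{HP} Hirano, K. and Porter, J.~R. (2023). Asymptotic Representations for Sequential Decisions, Adaptive Experiments, and Batched Bandits. arXiv:2302.03117.

\bibitem{JT03} Jennison, C. and Turnbull, B.~W. (2003). Mid-Course Sample Size Modification in Clinical Trials Based on the Observed Treatment Effect. \emph{Statistics in Medicine} 22: 971--993.

\bibitem{JT06} Jennison, C. and Turnbull, B.~W. (2006). Adaptive and Nonadaptive Group Sequential Tests. \emph{Biometrika} 93: 1--21.

\bibitem{KM} Koning, N.~W. and van Meer, S. (2025). Anytime Validity is Free: Inducing Sequential Tests. arXiv:2501.03982.

\bibitem{LW} Lehmacher, W. and Wassmer, G. (1999). Adaptive Sample Size Calculations in Group Sequential Trials. \emph{Biometrics} 55: 1286--1290.

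\bibitem{LF} Littell, R.~C. and Folks, J.~L. (1971). Asymptotic Optimality of Fisher's Method of Combining Independent Tests. \emph{Journal of the American Statistical Association} 66: 802--806.

\bibitem{Lor} Lorden, G. (1983). Asymptotic Efficiency of Three-Stage Hypothesis Tests. \emph{The Annals of Statistics} 11: 129--140.

\bibitem{MS} M\"uller, H.-H. and Sch\"afer, H. (2001). Adaptive Group Sequential Designs for Clinical Trials: Combining the Advantages of Adaptive and of Classical Group Sequential Approaches. \emph{Biometrics} 57: 886--891.

\bibitem{Pol} Pollak, M. (1978). Optimality and Almost Optimality of Mixture Stopping Rules. \emph{The Annals of Statistics} 6: 910--916.

\bibitem{PH} Proschan, M. and Hunsberger, S. (1995). Designed Extension of Studies Based on Conditional Power. \emph{Biometrics} 51: 1315--1324.

\bibitem{TM} Tsiatis, A.~A. and Mehta, C. (2003). On the Inefficiency of the Adaptive Design for Monitoring Clinical Trials. \emph{Biometrika} 90: 367--378.

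\end{thebibliography}

\end{document}
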